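\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\relint}{\mathrm{relint}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\begin{document}

\title{Finite convexification is decided by the exposed faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact set $A\subset\R^n$ and a compact convex set $K$ of dimension $d\ge1$, let
$$c^{(K)}(A)=\inf\{\lam>0: A+\lam K\text{ is convex}\}.$$
When $K$ is the convex hull of $A$, this is the non-convexity index of Schneider (1975). Meyer (2026) characterized the finiteness of $c^{(K)}(A)$ by a covering condition on all iterated exposed sets of $A$ and $K$, and asked whether it is enough to impose this condition on the exposed sets. We show that it is, with no further assumption on $A$ or $K$. More precisely, if $\delta$ is the supremum of the covering radii of $A$ and its exposed sets, each measured by the difference body of the corresponding face of $K$, then
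$$\Big(1+\frac1d\Big)\,\delta\le c^{(K)}(A)\le(1+d)\,\delta .$$
Both constants are optimal, and the upper bound contains Schneider's inequality. We also obtain an exact formula when $K$ is a zonoid, and find the order of the best constant in the centroid form of the criterion.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Adding sets tends to fill their holes. The theorem of Shapley, Folkman and Starr \cite{Sta69}, found independently by Emerson and Greenleaf \cite{EG69}, expresses this asymptotically: a Minkowski average of many copies of a compact set is close to its convex hull. It need never be equal to the convex hull, as finite sets show. Exact convexity can be reached if one of the summands is convex. Schneider \cite{Sch75} proved that $A+n\,\conv(A)$ is convex for every compact set $A\subset\R^n$, and used the least admissible factor $c(A)$ in place of $n$ as a measure of non-convexity. The case in which $A$ is the vertex set of a polytope is studied, in an equivalent form, in \cite{AFS}.

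Recently Meyer \cite{Mey26} allowed an arbitrary compact convex set $K$ to play the role of $\conv(A)$, and introduced
$$c^{(K)}(A)=\inf\{\lam>0: A+\lam K\text{ is convex}\}.$$
This quantity may be infinite. For instance, the sum of a two-point set and a disc is not convex, however large the disc. The basic problem is therefore to recognize the pairs $(A,K)$ for which it is finite.

In the example, $A$ has a gap in a supporting line, and the disc has no parallel edge with which to fill it. To describe such obstructions, write $S_u$ for the set of points of a compact set $S$ at which $\langle u,\cdot\rangle$ is maximal. For a compact convex set $L$ containing the origin, define the covering radius
$$\rho^{(L)}(S)=\inf\{r>0:\conv(S)\subset S+rL\}\in[0,\infty].$$
Finally, let $G^*$ be the translate of a compact convex set $G$ whose centroid, computed in the affine hull of $G$, is the origin.

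Meyer gave two criteria. The first \cite[Theorem 1.1]{Mey26} requires a bound on $\rho^{(K_u-p)}(A_u)$ that is uniform over all directions $u$ and over \emph{all} points $p$ in the relative interior of $K_u$. The second \cite[Theorem 1.2]{Mey26} uses only centroids, but it must be checked on all the iterated exposed sets $(A_{u_1})_{u_2}$, $((A_{u_1})_{u_2})_{u_3}$, and so on. He left open whether the two simplifications can be made at once.

\begin{ques}[Meyer \cite{Mey26}]\label{q:meyer}
Let $A\subset\R^n$ be a nonempty compact set and $K\subset\R^n$ a compact convex set with $\dim K\ge1$. Does
$$\sup_{u\in S^{n-1}}\rho^{(K_u^*)}(A_u)<\infty$$
imply that $A+\lam K$ is convex for some $\lam>0$?
\end{ques}

The answer was shown in \cite{Mey26} to be positive in the plane, and when $K$ and $\conv(A)$ are both polytopes. For general sets there are two difficulties: a face of an exposed face need not be exposed, and the centroid is discontinuous along sequences of faces whose limit has smaller dimension. Our first result answers the question in full, and shows that the choice of base points is immaterial.

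\begin{thm}\label{thm:answer}
Let $A\subset\R^n$ be a nonempty compact set and $K\subset\R^n$ a compact convex set with $\dim K\ge1$. The following are equivalent:
\begin{enumerate}
\item $A+\lam K$ is convex for some $\lam>0$.
\item $\sup_{u\in S^{n-1}}\rho^{(K_u^*)}(A_u)<\infty$.
\item There are points $p_u\in K_u$ such that $\sup_{u\in S^{n-1}}\rho^{(K_u-p_u)}(A_u)<\infty$.
\item $\sup_{u\in S^{n-1}}\rho^{(K_u-K_u)}(A_u)<\infty$.
\end{enumerate}
\end{thm}

We deduce this from a sharp estimate. Such an estimate must also see the holes in the interior of $\conv(A)$, so we include the vector $u=0$, for which $S_0=S$, and put
$$\delta^{(K)}(A)=\sup_{u\in\R^n}\rho^{(K_u-K_u)}(A_u),\qquad
\gamma^{(K)}(A)=\sup_{u\in\R^n}\rho^{(K_u^*)}(A_u).$$
Let $\sigma(K)$ be the supremum of the Minkowski asymmetries of the faces of $K$, including $K$ itself. The definition is recalled in Section~\ref{sec:asym}. One always has $1\le\sigma(K)\le\dim K$.

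\begin{thm}\label{thm:main}
Let $A\subset\R^n$ be a nonempty compact set, let $K\subset\R^n$ be a compact convex set of dimension $d\ge1$, and let $\sigma=\sigma(K)$. Then, as inequalities in $[0,\infty]$,
\begin{equation}\label{eq:main}
\Big(1+\frac1\sigma\Big)\,\delta^{(K)}(A)\le c^{(K)}(A)\le(1+\sigma)\,\delta^{(K)}(A)
\end{equation}
and
\begin{equation}\label{eq:centroid}
\gamma^{(K)}(A)\le c^{(K)}(A)\le d\,\gamma^{(K)}(A).
\end{equation}
\end{thm}

If $K$ is a simplex, each inequality in \eqref{eq:main} is an equality for a suitable non-convex set $A$. The factor $d$ in \eqref{eq:centroid} cannot be replaced by anything smaller than $d/4$. For comparison, the induction in \cite{Mey26} needs all iterated exposed sets, and the constant it produces grows like a factorial of the dimension.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts about faces and asymmetry that we need. In Section~\ref{sec:faces}, we show that a covering bound by difference bodies passes from exposed faces to all faces without loss. Section~\ref{sec:main} contains the proofs of the two theorems. As in \cite{Mey26}, we descend through the faces by shrinking $K$ towards a central point. The new observation is that the portions of $K$ set aside at the different steps can all be used on the last face, so that nothing is lost by taking many steps. Section~\ref{sec:sharp} is devoted to optimality, and Section~\ref{sec:cons} to consequences for zonoids and for Schneider's index. We close with some remarks in Section~\ref{sec:disc}.

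\section{Preliminaries and definitions}
\label{sec:prelim}

All sets considered are nonempty. We denote the Euclidean unit ball by $B_2^n$, and refer to \cite{Sch14} for standard facts on convex sets.

\subsection{Exposed sets}

For a finite sequence $\uu=(u_1,\dots,u_j)$ of vectors of $\R^n$, where $j\ge1$ and zero vectors are allowed, let
$$S_\uu=(\cdots(S_{u_1})_{u_2}\cdots)_{u_j}.$$
If $K$ is compact and convex, the sets $K_\uu$ are its faces, and the sets $K_u$ are its exposed faces. For compact sets $S,T$ and $\lam\ge0$, one has
$$(S+\lam T)_\uu=S_\uu+\lam T_\uu,\qquad \conv(S_\uu)=\conv(S)_\uu,\qquad S_\uu=S\cap\conv(S)_\uu .$$

Let $A$ be compact and $C=\conv(A)$. The convex hull of $A+\lam K$ is $C+\lam K$. Hence $A+\lam K$ is convex if and only if
\begin{equation}\label{eq:crit}
C+\lam K\subset A+\lam K .
\end{equation}
By compactness, the inclusion $\conv(S)\subset S+rL$ holds for every finite $r\ge\rho^{(L)}(S)$.

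The next lemma gives the easy direction of all our statements. It is contained in \cite[Sections 3 and 4]{Mey26}, and the case $u=0$, $K=\conv(A)$ appears in \cite{FMMZ18}.

\begin{lem}\label{lem:nec}
For every $u\in\R^n$ and $p\in K_u$, one has $\rho^{(K_u-p)}(A_u)\le c^{(K)}(A)$.
\end{lem}

\begin{proof}
If $A+\lam K=C+\lam K$, then $A_u+\lam K_u=C_u+\lam K_u\supset C_u+\lam p$. Thus $C_u\subset A_u+\lam(K_u-p)$.
\end{proof}

\subsection{The Minkowski asymmetry}
\label{sec:asym}

\begin{lem}\label{lem:asym}
Let $G$ be a compact convex set, $z\in\R^n$ and $s>0$. The following are equivalent, and each of them implies that $z\in G$:
\begin{enumerate}
\item $z-G\subset s(G-z)$.
\item $G-G\subset(1+s)(G-z)$.
\item $(1+\frac1s)(G-z)\subset G-G$.
\end{enumerate}
\end{lem}

\begin{proof}
An inclusion between compact convex sets is equivalent to the inclusion obtained by adding $G-z$ to both sides. Doing so in the first inclusion gives the second. The first inclusion may also be written as $\frac1s(G-z)\subset z-G$, and adding $G-z$ then gives the third. Finally, if $z-g=s(g'-z)$ with $g,g'\in G$, then $z=(g+sg')/(1+s)\in G$.
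\end{proof}

If $G$ is not a point, its \emph{Minkowski asymmetry} $s(G)$ is the least $s$ for which these conditions hold with some $z$. If $G$ is a point, we put $s(G)=1$. Since $z\in G$, the conditions remain true when $s$ is increased.

We use the following classical facts about a set $G$ of dimension $k\ge1$ (see \cite{Gru63}). The conditions of Lemma~\ref{lem:asym} hold with $s=k$ when $z$ is the centroid of $G$. One has $1\le s(G)\le k$, with equality on the left exactly for centrally symmetric sets, and on the right exactly for simplices.

We define
$$\sigma(K)=\sup_{\uu}s(K_\uu).$$
If $\dim K=d\ge1$, then $1\le\sigma(K)\le d$, and $\sigma(K)=d$ if and only if $K$ is a simplex.

\section{From exposed faces to all faces}
\label{sec:faces}

For a polytope $K$, one has $K_{(u,w)}=K_{u+tw}$ for all small $t>0$, and this is how polytopes are handled in \cite{Mey26}. For general convex sets the identity fails, already at the endpoints of a flat side of a stadium. We replace it by an approximation which is one-sided for each of the two sets: the exposed face of $C$ must come close to one prescribed point, while the exposed face of $K$ must lie close to a prescribed face. The direction is found by quadratic penalization, a familiar device in variational analysis.

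\begin{lem}\label{lem:approx}
Let $C,K\subset\R^n$ be compact convex sets, $\uu=(u_1,\dots,u_j)$, $x\in C_\uu$ and $\eps>0$. Then there is $v\in\R^n$ such that
$$x\in C_v+\eps B_2^n\qquad\text{and}\qquad K_v\subset K_\uu+\eps B_2^n .$$
\end{lem}

\begin{proof}
For $j=1$, take $v=u_1$.

Let $j=2$ and write $\uu=(u,w)$. For $t>0$, let $x_t$ maximize over $C$ the concave function
$$y\mapsto\langle u,y\rangle+t\Big(\langle w,y\rangle-\frac12|y-x|^2\Big).$$
The first-order optimality condition says that $x_t\in C_{v_t}$, where
$$v_t=u+tw_t,\qquad w_t=w-(x_t-x).$$
Comparing the values at $x_t$ and at $x$, we get
$$\langle u,x_t-x\rangle+t\Big(\langle w,x_t-x\rangle-\frac12|x_t-x|^2\Big)\ge0 .$$
The first term is nonpositive because $x\in C_u$, and the expression in parentheses is bounded. It follows that $\langle u,x_t-x\rangle\to0$ as $t\to0$, and that
$$|x_t-x|^2\le2\langle w,x_t-x\rangle .$$
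Any limit point $\bar x$ of $x_t$ as $t\to0$ therefore belongs to $C_u$. Since $x\in(C_u)_w$, we have $\langle w,\bar x-x\rangle\le0$, and the last inequality forces $\bar x=x$. Hence $x_t\to x$ and $w_t\to w$.

Now fix $k\in K_\uu$, and let $k_t$ be any point of $K_{v_t}$. Then
$$\langle u,k_t-k\rangle+t\langle w_t,k_t-k\rangle\ge0,$$
and again the first term is nonpositive. Thus $\langle u,k_t-k\rangle\to0$ and $\langle w_t,k_t-k\rangle\ge0$. Every limit point $\bar k$ of such points lies in $K_u$ and satisfies $\langle w,\bar k-k\rangle\ge0$, so it lies in $K_\uu$. By compactness, $K_{v_t}\subset K_\uu+\eps B_2^n$ for all small $t$. We may therefore take $v=v_t$ with $t$ small.

For $j\ge3$, we argue by induction. Applying the lemma to the sets $C_{u_1},K_{u_1}$ and the sequence $(u_2,\dots,u_j)$, we obtain $w\in\R^n$ and $x'\in C_{(u_1,w)}$ such that
$$|x-x'|\le\frac\eps2\qquad\text{and}\qquad K_{(u_1,w)}\subset K_\uu+\frac\eps2B_2^n .$$
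We conclude by applying the case $j=2$ to $(u_1,w)$, $x'$ and $\eps/2$.
\end{proof}

The difference body, unlike the centered translate, is continuous and monotone under inclusion. This allows us to pass to the limit.

\begin{prop}\label{prop:faces}
Let $A$ be compact and $K$ compact and convex. For every finite sequence $\uu$,
$$\rho^{(K_\uu-K_\uu)}(A_\uu)\le\delta^{(K)}(A).$$
\end{prop}

\begin{proof}
We may assume that $\delta=\delta^{(K)}(A)$ is finite. Let $C=\conv(A)$ and $x\in C_\uu$. By Lemma~\ref{lem:approx}, there are vectors $v_m$ and points $x_m\in C_{v_m}$ with $x_m\to x$ and $K_{v_m}\subset K_\uu+\frac1mB_2^n$. By the definition of $\delta$,
$$x_m=a_m+\delta(k_m-k_m'),\qquad a_m\in A,\quad k_m,k_m'\in K_{v_m}.$$
Passing to a subsequence, we obtain $x=a+\delta(k-k')$ with $a\in A$ and $k,k'\in K_\uu$. The vector $k-k'$ is orthogonal to every $u_i$, so $\langle u_i,a\rangle=\langle u_i,x\rangle$ for every $i$. Thus $a$ belongs successively to $C_{u_1}$, $C_{(u_1,u_2)},\dots,C_\uu$, and hence to $A_\uu$.
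\end{proof}

\section{The convexification threshold}
\label{sec:main}

\subsection{A decomposition lemma}

A point $y\in C+\lam K$ usually has many representations $y=x+\lam k$. The next lemma provides one in which $x$ can be displaced by a definite amount along a face, with $k$ absorbing the displacement. The shrinking of $K$ in the proof is borrowed from \cite[Lemma 3.1]{Mey26}.

\begin{lem}\label{lem:dec}
Let $C,K\subset\R^n$ be compact convex sets, $\sigma\ge\sigma(K)$, $\lam\ge0$ and $y\in C+\lam K$. Then there are a finite sequence $\uu$ and a point $x\in C_\uu$ such that
\begin{equation}\label{eq:dec}
y-x+\frac{\lam}{1+\sigma}\,(K_\uu-K_\uu)\subset\lam K .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $\dim(C+K)$. The statement is unchanged if $K$ is replaced by $K-z$ and $y$ by $y-\lam z$. By Lemma~\ref{lem:asym}, we may therefore assume that
\begin{equation}\label{eq:centered}
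0\in K\qquad\text{and}\qquad\frac1{1+\sigma}(K-K)\subset K .
\end{equation}
By compactness, there is a least $\mu\in[0,\lam]$ such that $y\in C+\mu K$.

If $\mu=0$, then $y\in C$, and \eqref{eq:dec} holds with $x=y$ and $\uu=(0)$ by \eqref{eq:centered}. This covers the case $\dim(C+K)=0$, in which $K=\{0\}$.

Suppose that $\mu>0$, and put $P=C+\mu K$. We claim that $y\notin\relint(P)$. Otherwise, fix $x_0\in C\subset P$ and write $y=\theta y'+(1-\theta)x_0$ with $y'\in P$ and $0<\theta<1$. Then $y\in C+\theta\mu K$, which contradicts the minimality of $\mu$.

Consequently there is a vector $u$ such that $\langle u,\cdot\rangle$ is not constant on $P$ and
$$y\in P_u=C_u+\mu K_u .$$
Since $\mu>0$, we have $\dim(C_u+K_u)=\dim P_u<\dim P=\dim(C+K)$. Moreover $\sigma(K_u)\le\sigma$. The induction hypothesis, applied to $C_u$, $K_u$ and $\mu$, gives a sequence $\uu$ beginning with $u$ and a point $x\in C_\uu$ such that
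$$y-x+\frac{\mu}{1+\sigma}(K_\uu-K_\uu)\subset\mu K_u\subset\mu K .$$
On the other hand, $K_\uu\subset K$, so \eqref{eq:centered} gives
$$\frac{\lam-\mu}{1+\sigma}(K_\uu-K_\uu)\subset(\lam-\mu)K .$$
Adding the last two inclusions yields \eqref{eq:dec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $C=\conv(A)$, and abbreviate $c^{(K)}(A)$, $\delta^{(K)}(A)$ and $\gamma^{(K)}(A)$ to $c$, $\delta$ and $\gamma$.

We begin with the upper bound in \eqref{eq:main}. Assume that $\delta<\infty$, and let $\lam>(1+\sigma)\delta$ and $y\in C+\lam K$. Choose $\uu$ and $x\in C_\uu$ as in Lemma~\ref{lem:dec}. By Proposition~\ref{prop:faces}, there is $a\in A$ with
$$x-a\in\frac\lam{1+\sigma}(K_\uu-K_\uu).$$
Then $y-a=(y-x)+(x-a)\in\lam K$ by \eqref{eq:dec}. This proves \eqref{eq:crit}, so $A+\lam K$ is convex. Hence $c\le(1+\sigma)\delta$.

For the lower bound, fix $u\in\R^n$. By Lemma~\ref{lem:asym}, there is $z\in K_u$ with $(1+\frac1\sigma)(K_u-z)\subset K_u-K_u$. Together with Lemma~\ref{lem:nec}, this gives
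$$\Big(1+\frac1\sigma\Big)\rho^{(K_u-K_u)}(A_u)\le\rho^{(K_u-z)}(A_u)\le c .$$
Taking the supremum over $u$ completes the proof of \eqref{eq:main}.

The inequality $\gamma\le c$ follows from Lemma~\ref{lem:nec}. Since $\dim K_u\le d$, the centroid of $K_u$ satisfies the conditions of Lemma~\ref{lem:asym} with $s=d$. Thus $(1+\frac1d)K_u^*\subset K_u-K_u$ for every $u$, and so $(1+\frac1d)\delta\le\gamma$. Therefore
$$c\le(1+d)\,\delta\le d\,\gamma ,$$
which proves \eqref{eq:centroid}. \qed

\subsection{Proof of Theorem~\ref{thm:answer}}

The first statement implies the second by Lemma~\ref{lem:nec}, and the second implies the third by taking centroids. The third implies the fourth because $K_u-p_u\subset K_u-K_u$.

Assume the fourth statement. By Theorem~\ref{thm:main}, it suffices to show that the term $u=0$ in the definition of $\delta^{(K)}(A)$ is finite. We follow the argument in \cite[Lemma 3.3]{Mey26}.

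Let $E$ be the linear span of $K-K$, so that $E\ne\{0\}$, and let $x\in C=\conv(A)$. A line through $x$ with direction in $E$ meets the boundary of $C$ in $\R^n$. Hence there are $u\in S^{n-1}$ and $x'\in C_u$ with $x-x'\in E$. Since $\rho^{(K_u-K_u)}(A_u)<\infty$, there is $a\in A$ with $x'-a\in E$. The vector $x-a$ thus lies in $E$, and its length is at most the diameter of $C$. As $K-K$ is a neighborhood of the origin in $E$, there is $r>0$, independent of $x$, such that $x-a\in r(K-K)$. Therefore $\rho^{(K-K)}(A)\le r$. \qed

\section{Optimality of the constants}
\label{sec:sharp}

In each example of this section, $A$ is obtained by removing an open set from a convex set.

\subsection{Equality in the estimate by difference bodies}

\begin{prop}\label{prop:sharp}
Let $K\subset\R^n$ be a compact convex set with $\dim K\ge1$, and let $\sigma=\sigma(K)$.
\begin{enumerate}
\item If $K$ is a polytope, there is a compact set $A$ with
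$$c^{(K)}(A)=(1+\sigma)\,\delta^{(K)}(A)=1 .$$
\item If $\dim K=n$ and $s(K)=\sigma$, there is a compact set $A$ with
$$\delta^{(K)}(A)=1\qquad\text{and}\qquad c^{(K)}(A)=1+\frac1\sigma .$$
\end{enumerate}
In particular, both parts apply to a $d$-dimensional simplex in $\R^d$, with $\sigma=d$.
\end{prop}

\begin{proof}
1. Choose a face $G=K_v$ with $\dim G\ge1$ and $s(G)=\sigma$, where $v=0$ is allowed. Let $E$ be the linear span of $G-G$. Take $t>0$ so large that $w-G\subset\relint(tG)$ for some vector $w$, and put
$$C=tK,\qquad O=\big(w-\relint(G)\big)+\{e\in E^\perp:|e|<\eps\},\qquad A=C\setminus O .$$
The set $O$ is open, so $A$ is compact. For small $\eps$, every face of $C$ that meets $O$ contains $tG$. In particular $A$ contains all the vertices of $C$, so $\conv(A)=C$. Note also that $A_v=tG\setminus(w-\relint(G))$.

If $\lam<1$, there is $y$ with $y-\lam G\subset w-\relint(G)$. Then $y$ belongs to $C_v+\lam K_v$ but not to $A_v+\lam K_v$. Hence $c^{(K)}(A)\ge1$.

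In view of \eqref{eq:main}, it remains to show that $\delta^{(K)}(A)\le1/(1+\sigma)$ for small $\eps$. Only points $x\in C_u\cap O$ need to be covered, and for these $K_u\supset G$.

Suppose first that $K_u=G$, and let $1/(1+\sigma)<r<1$. If $x+r(G-G)$ were contained in $w-G$, then the second condition of Lemma~\ref{lem:asym} would hold with $z=w-x$ and $s=\frac1r-1<\sigma$, which is impossible. So the convex set $x+r(G-G)$, which contains $x$, meets the relative boundary of $w-G$. This boundary lies in $A_u$, whence $x\in A_u+r(K_u-K_u)$.

Suppose next that $K_u\ne G$. Let $p$ be a vertex of $K_u$ outside $G$, and let $h>0$ be its distance from $\aff(G)$. For small $\eps$, the point
$$a=x+\frac{2\eps}{th}(tp-x)$$
belongs to $C_u$. Its distance from $\aff(tG)$ is at least $2\eps-\eps=\eps$, so $a\in A_u$. Moreover $x-a\in\frac{2\eps}{h}(K_u-K_u)$. There are finitely many vertices, so $2\eps/h\le1/(1+\sigma)$ in all cases once $\eps$ is small enough.

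2. Let $B$ be a Euclidean ball containing $K-K$ in its interior, and let $A$ be $B$ with the interior of $K-K$ removed. Then $\conv(A)=B$. For $r<1$ the origin does not belong to $A+r(K-K)$, so $\delta^{(K)}(A)\ge1$.

Let $\lam>1+\frac1\sigma$ and $y\in B+\lam K$, so that $y-\lam K$ meets $B$. Suppose that it misses $A$. Then it meets $K-K$ but not the boundary of $K-K$, and by connectedness it is contained in $K-K$. By symmetry, $\lam(K-y/\lam)\subset K-K$. This is the third condition of Lemma~\ref{lem:asym} with $s=1/(\lam-1)<\sigma$, a contradiction. Thus $y\in A+\lam K$, and $c^{(K)}(A)\le1+\frac1\sigma$. By \eqref{eq:main}, both of our bounds are equalities.
\end{proof}

\subsection{The constant in the estimate by centroids}

One might hope that the centroid condition, being more demanding, determines $c^{(K)}(A)$ up to an absolute constant. This is not so. In the next example there is a chain of about $d/2$ faces, each of which has its centroid far from the next face.

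\begin{prop}\label{prop:centroid}
For every $d\ge2$, there are a polytope $K$ and a compact set $A$ in $\R^d$, with $\dim K=d$, such that
$$0<\frac d4\,\gamma^{(K)}(A)\le c^{(K)}(A)<\infty .$$
\end{prop}

\begin{proof}
Let $T=\lfloor(d+1)/2\rfloor$ and $m=d-T\ge1$, and write the points of $\R^d$ as $(t,w)\in\R^T\times\R^m$. For $0<\eps<1$, let $K=-L$, where
$$L=\Big\{(t,w):\ t_1,\dots,t_T\ge0,\ \ \sum_{i=1}^Tt_i\le1,\ \ \|w\|_\infty\le\sum_{i=1}^T\eps^it_i\Big\}.$$
For $1\le i\le T$, let $G_i$ be the face of $L$ on which $t_1=\cdots=t_{i-1}=0$, so that $G_1=L$. Denote its centroid by $g_i$. The $w$-coordinates of $g_i$ vanish, and its $t$-coordinates lie in $[0,1]$.

The uniform measure on $G_i$ projects to a measure on the simplex in the variables $t_i,\dots,t_T$, with density proportional to $(\sum_{j\ge i}\eps^{j-i}t_j)^m$. As $\eps\to0$ this function tends uniformly to $t_i^m$. By the formula for the mean of a Dirichlet distribution, the $t_i$-coordinate of $g_i$ therefore tends to
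$$\frac{m+1}{m+T-i+2}\ge\frac{m+1}{d+1}>\frac{d}{4T}.$$
The last inequality holds because $T(m+1)=\lfloor(d+1)^2/4\rfloor>d(d+1)/4$. Put $r=4T/d\le4$, and fix $\eps$ so that the $t_i$-coordinate of $g_i$ is at least $1/r$ for every $i$.

Now let $A=C\setminus O$, where
\begin{align*}
C&=\{(t,w):\ t_i\ge-4\text{ and }t_1+\cdots+t_i\le i\text{ for all }i,\ \ \|w\|_\infty\le T\},\\
O&=\{(t,w):\ t_i>0\text{ for all }i,\ \ t_1+\cdots+t_T<T,\ \ \|w\|_\infty<T\}.
\end{align*}
The two facets of $C$ on which $w_1=\pm T$ are contained in $A$, so $\conv(A)=C$.

Let $\lam<T$, and let $y$ have $w=0$ and all its $t$-coordinates equal to a small positive number. Then $y\in C\subset C+\lam K$, while $y-\lam K=y+\lam L\subset O$. Hence $y\notin A+\lam K$, and we obtain $c^{(K)}(A)\ge T$.

We next show that $\gamma^{(K)}(A)\le r$. Let $u\in\R^d$ and $x\in C_u\cap O$. The only constraints of $C$ that can be active at $x$ are the inequalities $t_1+\cdots+t_j\le j$ with $j<T$. So $u$ is a nonnegative combination of the vectors $e_1+\cdots+e_j$ belonging to the active constraints. Let $i<T$ be the largest index that occurs with a positive coefficient, and put $i=0$ if $u=0$. Then $K_u=-G_{i+1}$. Moreover the coordinates of $x$ satisfy $t_1+\cdots+t_i=i$, and hence $t_{i+1}\le1$.

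Consider $a=x-rg_{i+1}$. In passing from $x$ to $a$, each $t$-coordinate decreases by an amount between $0$ and $4$, while $t_1,\dots,t_i$ and $w$ do not change. Thus $a\in C_u$. The $t_{i+1}$-coordinate of $a$ is nonpositive, so $a\notin O$, and $a\in A_u$. Since $0\in G_{i+1}$,
$$x-a=rg_{i+1}\in r(g_{i+1}-G_{i+1})=rK_u^* .$$
Therefore $\frac d4\gamma^{(K)}(A)\le T\le c^{(K)}(A)$. By \eqref{eq:centroid}, both $\gamma^{(K)}(A)$ and $c^{(K)}(A)$ are positive and finite.
\end{proof}

\section{Some consequences}
\label{sec:cons}

\subsection{Zonoids and comparison of convexifying sets}

When $\sigma(K)=1$, the two sides of \eqref{eq:main} coincide, and $K_u-K_u=2K_u^*$ for every $u$. We then obtain an exact formula for the threshold.

\begin{cor}
Let $K$ be a compact convex set of dimension at least one, and suppose that $K$ and all its faces are centrally symmetric. Then, for every compact set $A$,
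$$c^{(K)}(A)=\sup_{u\in\R^n}\rho^{(K_u^*)}(A_u).$$
\end{cor}

This applies to every zonoid, since the faces of a zonoid are translates of zonoids. For general $K$, Theorem~\ref{thm:answer} shows that the class of sets convexified by dilates of $K$ depends only on the difference bodies of its exposed faces.

\begin{cor}
Let $K$ and $L$ be compact convex sets of dimension at least one. Suppose that there is $t>0$ with $K_u-K_u\subset t(L_u-L_u)$ for all $u\in S^{n-1}$. Then, for every compact set $A$, $c^{(K)}(A)<\infty$ implies $c^{(L)}(A)<\infty$.
\end{cor}

\subsection{Schneider's non-convexity index}

Let $A$ be a compact set with more than one point, and let $C=\conv(A)$. Recall that $c(A)=c^{(C)}(A)$. This index bounds the covering radius of $A$ with respect to its own convex hull, but no reverse inequality holds with any constant (see \cite{Sch75} and \cite[Section 2]{FMMZ18}). Theorem~\ref{thm:main} shows that a reverse inequality does hold once the exposed sets are taken into account. Put
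$$\delta(A)=\sup_{u\in\R^n}\rho^{(C_u-C_u)}(A_u).$$

\begin{cor}\label{cor:schneider}
With $d=\dim C$, one has
$$\Big(1+\frac1d\Big)\,\delta(A)\le c(A)\le(1+d)\,\delta(A).$$
In particular, for a sequence of such sets $A_k$ in $\R^n$, $c(A_k)\to0$ if and only if $\delta(A_k)\to0$.
\end{cor}

\begin{rem}
Corollary~\ref{cor:schneider} contains Schneider's inequality $c(A)\le d$. By Carath\'eodory's theorem, any $x\in C_u$ can be written as $x=\alpha a+(1-\alpha)b$ with $a\in A_u$, $b\in C_u$ and $\alpha\ge1/(d+1)$. Then $x-a=(1-\alpha)(b-a)$, so $\delta(A)\le d/(d+1)$.
\end{rem}

\section{Discussion}
\label{sec:disc}

We end with some comments on the scope of the results.
\begin{enumerate}
\item The bounds in Theorem~\ref{thm:answer} must be uniform in $u$. Meyer \cite{Mey26} constructed planar sets for which every $\rho^{(K_u^*)}(A_u)$ is finite while their supremum is infinite.
\item The term $u=0$ can be omitted in Theorem~\ref{thm:answer}, but not in Theorem~\ref{thm:main}. If $A$ is the unit sphere and $K=B_2^n$, then $A_u$ is a point for every $u\ne0$, whereas $c^{(K)}(A)=1$.
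\item Theorem~\ref{thm:main} and Proposition~\ref{prop:centroid} place the best constant in the upper bound of \eqref{eq:centroid} between $d/4$ and $d$. We have not determined its exact value.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AFS}
S.~Artstein-Avidan, T.~Falah and B.~A. Slomka.
Vertex generated polytopes. Preprint.

\bibitem{EG69}
W.~R. Emerson and F.~P. Greenleaf.
Asymptotic behavior of products $C^p=C+\cdots+C$ in locally compact abelian groups.
{\em Trans. Amer. Math. Soc.}, 145:171--204, 1969.

\bibitem{FMMZ18}
M.~Fradelizi, M.~Madiman, A.~Marsiglietti and A.~Zvavitch.
The convexification effect of Minkowski summation.
{\em EMS Surv. Math. Sci.}, 5:1--64, 2018.

\bibitem{Gru63}
B.~Gr\"unbaum.
Measures of symmetry for convex sets.
In {\em Convexity}, Proc. Sympos. Pure Math. VII, pages 233--270. Amer. Math. Soc., 1963.

\bibitem{Mey26}
M.~Meyer.
Finite convexification by Minkowski summation.
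Preprint, arXiv:2610.26744, 2026.

\bibitem{Sch75}
R.~Schneider.
A measure of convexity for compact sets.
{\em Pacific J. Math.}, 58:617--625, 1975.

\bibitem{Sch14}
R.~Schneider.
{\em Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Sta69}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
{\em Econometrica}, 37:25--38, 1969.

\end{thebibliography}

\end{document}
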